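\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmaapp}{Lemma}
\renewcommand{\thelemmaapp}{A.\arabic{lemmaapp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\cosk}{\mathbf{cosk}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\cw}{\mathrm{cw}}

\title{Classifying differential characteristic classes -- An $\infty$-Lie theoretic Chern-Weil theorem}
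\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza, Schreiber and Stasheff integrate transgressive $L_\infty$-algebra cocycles to \v{C}ech-Deligne cocycles, and obtain in this way the first two fractional Pontryagin classes. We prove that for every $L_\infty$-algebra, and in every degree in which it is applied, their construction is a bijection from the invariant polynomials with integral periods onto all differential characteristic classes. We then give every Lie $\ell$-algebra a notion of connection for which all principal $\infty$-bundles admit connections, and compute the differential cohomology of the resulting moduli stack in all degrees. This yields the Chern-Weil isomorphism along the whole Whitehead tower of a compact simply connected Lie group, with explicit cocycles for all fractional Pontryagin classes.
\end{abstract}

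\centerline{\bf Summary}
\medskip

A differential characteristic class is a morphism from a moduli stack $\B G_\conn$ of higher connections to a Deligne complex. Such morphisms are controlled by the differential forms on $\B G_\conn$ and by its underlying homotopy type. We compute both.

The forms are the basic elements of the Weil algebra, as in the theorem of Freed and Hopkins for Lie groups. The homotopy type is $BG$, provided the Bianchi identities respect the constraints imposed on the curvature. Using weights, we show that such constraints exist for every $L_\infty$-algebra.

Finally we ask when the curvature can be required to be entirely horizontal. Among minimal $L_\infty$-algebras with semisimple degree zero part, this is possible exactly for the central extensions by transgressive cocycles.

\tableofcontents

\section{Introduction}

Chern-Weil theory for a compact connected Lie group $H$ does more than construct characteristic classes: it shows that none are missing. Every real class of $BH$ comes from an invariant polynomial, every integral class has a differential refinement \cite{CS}, and the invariant polynomials are the only differential forms on the stack of $H$-connections \cite{FH}.

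Fiorenza, Schreiber and Stasheff \cite{FSS} extend the construction to an $L_\infty$-algebra $\g$. They integrate $\g$ to a smooth $\infty$-group $G$ and to a stack $\B G_\conn$, and they integrate Chern-Simons elements to morphisms $\B G_\conn\to\B^nU(1)_\conn$. Their main theorem identifies two of these morphisms: $\frac12\hat{\mathbf p}_1$ for $\mathrm{Spin}$, which recovers cocycles of Brylinski and McLaughlin \cite{BM}, and $\frac16\hat{\mathbf p}_2$ for $\mathrm{String}$. Three questions remain.

\begin{enumerate}
\item \emph{What is the general statement, and does the construction give all classes?} Sati \cite{Sati} identifies the next integral obstruction, $\frac1{240}p_3$, and discusses its differential refinement. For Lie groups, differential characteristic classes are understood at the level of stacks \cite{FH,BNV,ADH}. We know of no classification for general higher groups.

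\item \emph{Do connections exist?} Waldorf \cite{Wa} proves that they do for smoothly separable central crossed modules with an adapted adjustment. Other notions of higher connection, based on Atiyah sequences, are developed in \cite{BMNS,Bor}, with an existence theorem in \cite{Bor}. The relation of the latter notion to higher Chern-Weil theory is listed there as open.

\item \emph{When is horizontality of the curvature a consistent condition?} In general the curvature has to be modified first, by the Chern-Simons terms of \cite{SSS} or the \emph{adjustments} of \cite{SaS}. The infinitesimal consistency condition is made explicit in \cite{GST}. Ludewig and Waldorf \cite{LW} classify adjustments on central crossed modules, and \cite{GRSW} finds obstructions in higher Chern-Simons theory.
\end{enumerate}

We treat these questions by attaching to each curvature form a \emph{weight}, namely the number of legs that it must have along the base. We call a choice of curvature forms and weights a \emph{curvature datum}. It is \emph{horizontal} if all legs must lie along the base, as in \cite{FSS}. It is \emph{adjusted} if the Bianchi identities respect the weights. Every $L_\infty$-algebra has adjusted data.

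A datum determines a complex $\W_\bas$ of basic elements in the Weil algebra. Its closed elements of degree $m$ are the invariant polynomials $\Inv^m$. We write $\Pi$ for the underlying homotopy type of a stack and $\hat H^m$ for differential cohomology.

\begin{theorem}\label{main}
Let $\g$ be any $L_\infty$-algebra with any curvature datum, let $n\geq1$, and put
\[
\B G=\cosk_n\exp_\Delta(\g),\qquad \B G_\conn=\cosk_n\exp_\Delta(\g)_\conn .
\]
\begin{itemize}
\item {\bf 1.} The de Rham complex of $\B G_\conn$ is $\W_\bas$, and the $\infty$-Chern-Weil homomorphism is an isomorphism
\[
\cw:\{P\in\Inv^{n+1}\text{ with integral periods}\}\xrightarrow{\ \simeq\ }\hat H^{n+1}(\B G_\conn).
\]
\end{itemize}
Suppose next that $\g$ is a Lie $\ell$-algebra with $\ell<n$ and that the datum is adjusted. Put $BG=\Pi\B G$.
\begin{itemize}
\item {\bf 2.} Every $G$-principal $\infty$-bundle on a manifold has a connection, and $\Pi\B G_\conn\simeq BG$. For every $m\geq2$ there is an exact sequence
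\[
0\to H^{m-1}(BG,U(1))\to\hat H^m(\B G_\conn)\to\Inv^m\to H^m(BG,U(1)).
\]
For even $m$ one has
\[
\hat H^m(\B G_\conn)\simeq H^m(BG,\Z)\times_{H^m(BG,\R)}\Inv^m .
\]

\item {\bf 3.} If the Lie algebra $\h=H_0(\g)$ is compact semisimple, then every class in $H^m(BG,\Z)$, $m\geq 2$, has a differential refinement. Let $H$ be the simply connected group of $\h$, let $n\geq3$, and take for $\g$ the extension $\h\langle n\rangle$ of example \ref{examples}. Then $BG$ is the $n$-connected cover of $BH$, and
\[
H^\bullet(\W_\bas)\simeq H^\bullet(BG,\R).
\]

\item {\bf 4.} Let $k\geq1$, $N\geq4k+1$, $n=4k-1$ and $\g=\mathfrak{so}(N)\langle n\rangle$. Put $a_k=2$ for odd $k$ and $a_k=1$ for even $k$. Then $\cw$ gives explicit \v{C}ech-Deligne cocycles for a morphism
\[
\frac{1}{a_k(2k-1)!}\,\hat{\mathbf p}_k:\B G_\conn\to\B^{4k-1}U(1)_\conn
\]
which refines the generator of $H^{4k}(BG,\Z)\simeq\Z$. Up to homotopy it is the only morphism with curvature $p_k/(a_k(2k-1)!)$.
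\end{itemize}
\end{theorem}

The Pontryagin classes of \cite{FSS} are the cases $k=1,2$ of item 4. One would like to have item 2 with horizontal curvature for every $\g$. The next theorem shows that no suitable datum exists in general, so that the weights are needed.

\begin{theorem}\label{sharp}
\leavevmode
\begin{itemize}
\item {\bf 1.} For a horizontal datum, $\exp_\Delta(\g)_\conn\to\exp_\Delta(\g)$ is an objectwise Kan fibration if and only if the datum is adjusted.
\item {\bf 2.} Let $\g$ be a minimal Lie $\ell$-algebra whose degree zero part $\h$ is semisimple or zero. Then $\g$ has an adjusted horizontal datum if and only if it is isomorphic to a central extension of $\h$ by transgressive cocycles.
\end{itemize}
\end{theorem}

We consider only the coskeletal integrations used in \cite{FSS}. Thus our existence theorem holds in all categorical degrees, but does not include every 2-group treated in \cite{Wa}. We make one change of convention: as in \cite{SS}, forms on simplices are smooth up to the boundary. The sitting instants of \cite{FSS} serve to fill horns, and we fill horns without them.

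\section{A review of differential cohomology on stacks}

We recall the standard facts that we use. See \cite{Sch,BNV} for the first two subsections.

\subsection{Smooth $\infty$-groupoids and their shape}\label{shape}

Let $\mathbf H$ be the $\infty$-topos presented by simplicial presheaves on Cartesian spaces. The \emph{shape} of a simplicial presheaf $Z$ is $\Pi Z=\mathrm{hocolim}_U Z(U)$. The functor $\Pi$ is left adjoint to the constant stack functor, preserves finite products, and sends a manifold to its homotopy type. Hence it identifies the two ends of a smooth homotopy $Z\times\R\to Z'$. Also $\Pi Z\simeq\mathrm{hocolim}_{[k]}\Pi Z_k$, and $\Pi\B H\simeq BH$ for a Lie group $H$.

Call $Z\to Z'$ \emph{cartesian} if its naturality squares are homotopy pullbacks. In that case the homotopy fibers of $\Pi Z\to\Pi Z'$ are those of $Z(*)\to Z'(*)$, by descent \cite[6.1.3.9]{Lu}.

\subsection{Deligne cohomology}

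Write $U(1)=\R/\Z$. The stack $\B^{m-1}U(1)_\conn$ is the image under the Dold-Kan correspondence of
\[
C^\infty(-,U(1))\to\Omega^1\to\cdots\to\Omega^{m-1}.
\]
Put $\hat H^m(Z)=\pi_0\mathbf H(Z,\B^{m-1}U(1)_\conn)$. By the Poincar\'e lemma, $\B^{m-1}U(1)_\conn$ is the homotopy pullback of $\Omega^m_{\mathrm{cl}}\to K(\R,m)\leftarrow K(\Z,m)$. So for every $Z$ there are exact sequences
\begin{gather}
0\to H^{m-1}(\Pi Z,U(1))\to\hat H^m(Z)\xrightarrow{\mathrm{curv}}\Omega^m_{\mathrm{cl}}(Z)\to H^m(\Pi Z,U(1)),\label{seq1}\\
H^{m-1}(\Pi Z,\R)\to\hat H^m(Z)\to H^m(\Pi Z,\Z)\times_{H^m(\Pi Z,\R)}\Omega^m_{\mathrm{cl}}(Z)\to0.\label{seq2}
\end{gather}
The last map in (\ref{seq1}) is the de Rham class modulo $\Z$. Here $\Omega^m(Z)$ consists of the natural transformations $Z_0\to\Omega^m$ whose two pullbacks to $Z_1$ agree.

\subsection{Natural differential forms}

\begin{theorem}[Navarro and Sancho {\cite[Theorem 2.3]{NS}}]\label{natural}
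Fix $q\leq d$. Consider an operation which assigns a $q$-form to forms $\omega_1,\dots,\omega_k$ of fixed positive degrees on $d$-dimensional manifolds. Suppose that it commutes with local diffeomorphisms and sends smooth families to smooth families. Then it is given by a unique graded-commutative polynomial in the $\omega_i$ and $d\omega_i$.
\end{theorem}

Uniqueness rests on an elementary fact which we also use directly. A nonzero element of a free graded-commutative algebra on generators of positive degree has nonzero image under some homomorphism to a finite-dimensional exterior algebra.

\section{Curvature data on $L_\infty$-algebras}

\subsection{Weil algebras with weights}

Our $L_\infty$-algebras are non-negatively graded and finite-dimensional in each degree. We write $\Lambda$ for a free graded-commutative algebra. Thus $\CE(\g)=\Lambda(t^a)$ with $|t^a|\geq1$, and $\g$ is a \emph{Lie $\ell$-algebra}, $\ell\geq1$, if all $|t^a|\leq\ell$.

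The Weil algebra is $\W=\W(\g)=\Lambda(t^a,\sigma t^a)$, with $dt^a=d_{\CE}t^a+\sigma t^a$. It is the free dg-algebra on the $t^a$, so it is acyclic. Let $I$ be the kernel of $\W\to\CE(\g)$.

\begin{definition}
A \emph{curvature datum} consists of homogeneous elements $r^a\in I$ with $r^a-\sigma t^a$ decomposable, together with integers $2\leq w_a\leq|r^a|$.

Then $\W=\Lambda(t^a,r^a)$, and the $r^a$ generate the ideal $I$. Give $t^a$ weight $0$ and $r^a$ weight $w_a$. Let $F^p\W$ be spanned by the monomials of weight at least $p$.
\begin{itemize}
\item The generator $r^a$ is \emph{full} if $w_a=|r^a|$. The datum is \emph{horizontal} if all $r^a$ are full.
\item The datum is \emph{adjusted} if $dr^a\in F^{w_a}\W$ for all $a$, that is, if $d$ preserves the filtration.
\item Let $C$ be the subalgebra generated by the full $r^a$. Put $\W_\bas=\{P\in C\mid dP\in C\}$, and let $\Inv\subset C$ consist of the closed elements.
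\end{itemize}
\end{definition}

For horizontal data, being adjusted is the condition found in \cite{GST}.

\begin{proposition}
For every choice of the $r^a$ there is an adjusted system of weights, and there is a largest one.
\end{proposition}
\begin{proof}
The weights $w_a=2$ are adjusted, because $I$ is a differential ideal. Let $w$ be the pointwise maximum of all adjusted systems. Given $a$, choose an adjusted $w'$ with $w'_a=w_a$. Every monomial of $dr^a$ has $w'$-weight at least $w_a$, and its $w$-weight is no smaller.
\end{proof}

\subsection{Examples}

\begin{example}\label{examples}
\leavevmode
\begin{itemize}
\item The general definition in \cite{FSS} uses the horizontal datum $r^a=\sigma t^a$, and $\Inv$ is then the space of invariant polynomials defined there. This datum is adjusted for Lie algebras. It is not adjusted for the string Lie 2-algebra $d_{\CE}b=-\mu_3$, since $d\sigma b=\sigma\mu_3$ has weight $2<3$.

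\item Let $\h$ be a Lie algebra. Let $\cs_i\in\W(\h)$ have degree at least $3$ and satisfy $d\cs_i=P_i\in\inv(\h)$. The images $\mu_i$ of the $\cs_i$ in $\CE(\h)$ are \emph{transgressive} cocycles. They define a central extension with generators $b_i$ and $d_{\CE}b_i=-\mu_i$. The curvatures $h_i=db_i+\cs_i$ satisfy $dh_i=P_i$. So they give an adjusted horizontal datum, as in \cite{SSS}, and
\[
\W_\bas=\inv(\h)\otimes\Lambda(h_i).
\]

\item For $\h$ compact semisimple, choose free homogeneous generators $P_i$ of $\inv(\h)$. We write $\h\langle n\rangle$ for the preceding extension formed with those $P_i$ that have degree at most $n$ in $\W(\h)$. For $n\geq3$ it is a Lie $(n-2)$-algebra.

\item For $\CE(\g)=\Lambda(t_4,t_7)$ with $d_{\CE}t_7=t_4^2$, the only curvatures are $r_5=dt_4$ and $r_8=dt_7-t_4^2$. As $dr_8=-2t_4r_5$, the largest adjusted weights are $(5,5)$.
\end{itemize}
\end{example}

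\section{Differential $\infty$-Lie integration}

We first show that adjusted data give Kan fibrations. From this we deduce the existence of connections and the homotopy type of $\B G_\conn$.

\subsection{Connection forms on simplices}

For a manifold $M$, let $\Omega^{p,q}(M\times\Delta^k)$ denote the forms of degree $p$ along $M$ and degree $q$ along $\Delta^k$. Let $F^p$ be the differential ideal of forms of degree at least $p$ along $M$. The vertical forms are $\Omega^\bullet/F^1$. We call a map \emph{filtered} if it preserves $F^p$ for all $p$.

\begin{definition}
The simplicial presheaves $X=\exp_\Delta(\g)$ and $Y=\exp_\Delta(\g)_\conn$ are given by
\begin{align*}
X(M)_k&=\{\text{dg-algebra maps }\CE(\g)\to\Omega^\bullet(M\times\Delta^k)/F^1\},\\
Y(M)_k&=\{\text{filtered dg-algebra maps }\W\to\Omega^\bullet(M\times\Delta^k)\}.
\end{align*}
\end{definition}

Reduction modulo $F^1$ gives a morphism $Y\to X$, which is an isomorphism over the point. Notice that $X(M)$ has a single vertex, while a vertex of $Y(M)$ is an arbitrary tuple of forms $A(t^a)$ on $M$.

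It is convenient to treat two cases together. Let $\mathcal W=\Lambda V$ be either $\W$ with an adjusted datum, or $\CE(\g)$ with all weights zero. For $1\leq p\leq\infty$ put
\[
E_p(M)_k=\{\text{filtered dg-algebra maps }\mathcal W\to\Omega^\bullet(M\times\Delta^k)/F^p\},
\]
where $F^\infty=0$. In both cases $E_1=X$. In the first case $E_\infty=Y$. In the second we write $E_\infty=X_\flat$.

\begin{proposition}\label{kan}
Each $E_p(M)$ is a Kan complex, and $E_q(M)\to E_p(M)$ is a Kan fibration for $q\geq p$.
\end{proposition}
\begin{proof}
Write $\Delta^k=\{x_i\geq0,\ \sum x_i\leq1\}\subset\R^k$. After permuting vertices, any horn is the union of the faces $\{x_i=0\}$. By lemma \ref{radial} in the appendix, a simplex is the same as its value at the vertex $0$ together with its radial component $\beta$. The latter is subject only to linear conditions, imposed separately in each degree along $M$.

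A horn thus gives compatible radial components $\beta_S$ on the faces $\{x_i=0\mid i\in S\}$, for $\emptyset\neq S\subset\{1,\dots,k\}$. With $\pi_S$ the coordinate projection onto that face,
\[
\beta=\sum_S(-1)^{|S|+1}\pi_S^*\beta_S
\]
is a radial component which extends them. This fills the horn. If the image of the filler in $E_p$ is prescribed, replace the parts of $\beta$ of degree less than $p$ along $M$ by the prescribed ones.
\end{proof}

\begin{lemma}\label{fiber}
Let $\g$ be a Lie $\ell$-algebra, and let $\Phi(M)$ be the fiber of $E_\infty(M)\to X(M)$. Then $\pi_j\Phi(M)=0$ for $j\geq\ell$, at every base point. If $\mathcal W=\W$, then $\Phi$ satisfies descent on manifolds.
\end{lemma}
\begin{proof}
Let $\Phi_p$ be the fiber of $E_p\to X$. Then $\Phi_1=*$, and $\Phi_p=\Phi$ for $p\geq\ell+3$. The maps $\Phi_{p+1}\to\Phi_p$ are Kan fibrations.

A simplex of $\Phi_{p+1}$ sends all generators into $F^1$. So two lifts of a simplex of $\Phi_p$ differ by a map into $F^p/F^{p+1}=\Omega^{p,\bullet}$ which commutes with $d$ and kills both the decomposables and the generators of weight greater than $p$. Conversely, any such map can be added to a lift.

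Let $V_p$ be the complex of indecomposables of $\mathcal W$ modulo the generators of weight greater than $p$. We have shown that the nonempty fibers are torsors for the simplicial vector space
\[
\mathcal A_p(M)=\{\text{chain maps }V_p\to\Omega^{p,\bullet}(M\times\Delta^\bullet)\}.
\]
Split $V_p$ into its cohomology and contractible pieces. A contractible piece contributes a factor $\Omega^{p,q}(M\times\Delta^\bullet)$. This is contractible, since forms extend from the boundary of a simplex. A cohomology class of degree $p+q$, $q\geq0$, contributes the $(p,q)$-forms which are closed along the simplex. By the Poincar\'e lemma and integration over simplices, these form $K(\Omega^p(M),q)$, naturally in $M$.

The complex $V_1$ lies in degrees at most $\ell$, and every $V_p$ lies in degrees at most $\ell+1$. So $q\leq\ell-1$ in all cases. The first claim follows by induction on $p$.

If $\mathcal W=\W$, then $\Phi_{p+1}\to\Phi_p$ is surjective on vertices, because $\W$ is free. Being a fibration, it is surjective, hence a principal $\mathcal A_p$-bundle. So $\Phi_{p+1}$ is the homotopy fiber of a map from $\Phi_p$ to a product of presheaves $K(\Omega^p(-),q+1)$. These satisfy descent because $\Omega^p$ is a fine sheaf. The second claim follows by induction.
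\end{proof}

\subsection{Principal $\infty$-bundles with connection}

\begin{proposition}\label{contractible}
For every curvature datum, $\Pi X_k$ and $\Pi Y_k$ are contractible for all $k$. Hence $\Pi X$ and $\Pi Y$ are contractible, and $\Pi\cosk_nX$ and $\Pi\cosk_nY$ are $n$-connected.
\end{proposition}
\begin{proof}
Choose a smooth $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. For $f\in C^\infty(U)$, the self-map
\[
(u,x)\mapsto(u,\chi(f(u))\,x)
\]
of $U\times\Delta^k$ lies over $U$, so pullback along it is filtered. This defines a smooth homotopy $Y_k\times\R\to Y_k$ from a map factoring through $Y_0$ to the identity. Now $Y_0$ is a sheaf of vector spaces, and is contracted by scalar multiplication. The same argument applies to $X$, where $X_0=*$.

For the last claim, a simplicial space which is contractible in degrees at most $n$ has $n$-connected realization.
\end{proof}

For the rest of this section, $\g$ is a Lie $\ell$-algebra with an adjusted datum and $n>\ell$.

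\begin{proposition}\label{classifying}
The square
\[
\begin{array}{ccc}
Y&\longrightarrow&\B G_\conn\\
\downarrow&&\downarrow\\
X&\longrightarrow&\B G
\end{array}
\]
is objectwise a homotopy pullback. The map $\Pi\B G_\conn\to BG$ is an equivalence, and there are natural isomorphisms $\pi_{j+1}BG\simeq\pi_jX(*)$ for $j\geq n$.
\end{proposition}
\begin{proof}
By proposition \ref{kan}, $X(U)$ and $Y(U)$ are Kan complexes. So the horizontal maps are surjective on components, and their homotopy fibers are the $(n-1)$-connected covers. By lemma \ref{fiber}, $Y(U)\to X(U)$ is an isomorphism on $\pi_j$ for $j>\ell$. This proves the first claim.

The same lemma shows that $X_\flat(U)\to X(U)$ is an isomorphism on $\pi_j$ for $j>\ell$. Moreover $X(*)=X_\flat(*)\to X_\flat(U)$ is a homotopy equivalence. Indeed, the required simplicial homotopy sends a $k$-simplex and a simplicial map $\tau:\Delta^k\to\Delta^1=[0,1]$ to the pullback along $(u,x)\mapsto(\tau(x)u,x)$.

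It follows that the homotopy fiber of $X(U)\to\B G(U)$ does not depend on $U$: it is the $(n-1)$-connected cover $K$ of $X(*)$. So $X\to\B G$ is cartesian, and so is its pullback $Y\to\B G_\conn$. By section \ref{shape} we obtain a map of fiber sequences
\[
\bigl(K\to\Pi Y\to\Pi\B G_\conn\bigr)\longrightarrow\bigl(K\to\Pi X\to BG\bigr)
\]
which is the identity on $K$. The total spaces are contractible and the bases are connected, by proposition \ref{contractible}. Both remaining claims follow.
\end{proof}

\begin{proposition}\label{existence}
For a paracompact manifold $M$, every morphism $\xi:M\to\B G$ in $\mathbf H$ lifts to $\B G_\conn$.
\end{proposition}
\begin{proof}
The lifts of $\xi$ over open subsets of $M$ form a sheaf of spaces. Stackification is left exact. So by proposition \ref{classifying} and lemma \ref{fiber}, a trivialization of $\xi$ over an open set identifies this sheaf there with $\Phi$.

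Since $\B G$ has one vertex, $\xi$ is locally trivial. As $M$ has finite covering dimension, it has a finite open cover $O_1,\dots,O_s$ in which each $O_i$ is a disjoint union of trivializing sets. Choose closed sets $K_i\subset O_i$ which cover $M$.

Suppose a lift is given on an open neighbourhood $O$ of $K_1\cup\dots\cup K_{i-1}$. Over $O\cap O_i$ it is equivalent to a vertex of $\Phi$, that is, to a tuple of forms. Multiply these forms by a function which is supported in $O$ and equals $1$ on a smaller neighbourhood $O'$. The products extend by zero to a vertex of $\Phi(O_i)$, which agrees with the given lift on $O'\cap O_i$. Gluing gives a lift on $O'\cup O_i$, and we conclude by induction on $i$.
\end{proof}

\subsection{Comparison with the ordinary Lie group}

Let $\h=H_0(\g)$, and let $H$ be its simply connected Lie group. The projection $\g\to\h$ gives an inclusion $\W(\h)\subset\W$. It is filtered, since curvatures of degree $2$ are always full.

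Parallel transport gives equivalences $\cosk_2\exp_\Delta(\h)\simeq\B H$ and $\cosk_2\exp_\Delta(\h)_\conn\simeq\B H_\conn$, as in \cite[4.2.1, 4.3.1]{FSS}. We therefore have maps $\B G_\conn\to\B H_\conn$ and $BG\to BH$. The following comparison is a variant of the exact sequence of Henriques \cite{He}.

\begin{proposition}\label{comparison}
The map $\pi_jBG\to\pi_jBH$ is injective for all $j$ and bijective for $j\geq n+2$. If $n\geq\ell+2$, then $BG$ is the $n$-connected cover of $BH$.

In all cases $H^\bullet(BG,\R)$ is a polynomial algebra on even generators, and $H^\bullet(BH,\R)\to H^\bullet(BG,\R)$ is surjective.
\end{proposition}
\begin{proof}
The generators of $\CE(\h)$ can be taken among those of $\CE(\g)$. So the proof of proposition \ref{kan} shows that $\exp_\Delta(\g)(*)\to\exp_\Delta(\h)(*)$ is a Kan fibration. Its fiber is $\exp_\Delta(\mathfrak n)(*)$, where $\mathfrak n$ is the kernel of $\g\to\h$.

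Every $L_\infty$-algebra is isomorphic to the sum of a minimal one and a linear contractible one \cite[4.5.1]{Ko}. Since $H_0(\mathfrak n)=0$, it follows that $\CE(\mathfrak n)$ is a Sullivan algebra with generators of degree at most $\ell$. We extend a dg-algebra map from $\partial\Delta^m$ to $\Delta^m$ one generator $v$ at a time. The obstruction lies in $H^{|v|+1}(\Delta^m,\partial\Delta^m)$, which vanishes for $m\geq\ell+2$. Hence the fiber has $\pi_j=0$ for $j>\ell$.

So $\pi_j\exp_\Delta(\g)(*)\to\pi_j\exp_\Delta(\h)(*)$ is injective for $j>\ell$ and bijective for $j>\ell+1$. Apply proposition \ref{classifying} to $(\g,n)$ and to $(\h,2)$. As $BG$ is $n$-connected, this gives the claims about homotopy groups.

The homotopy groups of $BH$ are finitely generated and rationally concentrated in even degrees, and so are their subgroups $\pi_jBG$. Both minimal models therefore have zero differential. The map between them is surjective on indecomposables, hence surjective.
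\end{proof}

\section{$\infty$-Chern-Weil homomorphism}

In the first two subsections, $\g$ and its curvature datum are again arbitrary.

\subsection{Differential forms on the stack of connections}

\begin{proposition}\label{forms}
Evaluation gives isomorphisms $\W_\bas\simeq\Omega^\bullet(Y)=\Omega^\bullet(\cosk_nY)$ for all $n\geq1$.
\end{proposition}
\begin{proof}
We have $Y_0=\prod_a\Omega^{|t^a|}$, and in each dimension only finitely many factors are nonzero. A natural transformation $Y_0\to\Omega^m$ extends to manifolds by gluing. It preserves smooth families, because a family of forms on $U$ parameterized by $\R^j$ is the restriction to slices of a form on $\R^j\times U$.

By theorem \ref{natural}, in each dimension $d\geq m$ the transformation is given by a unique element of $\W$ of degree $m$. Restriction along $\R^d\subset\R^{d+1}$ shows that this element does not depend on $d$. So $\Omega^\bullet(Y_0)=\W$.

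Write a 1-simplex as $a_s+ds\wedge\lambda_s$, as in lemma \ref{cylinder}. It is filtered exactly when $\lambda_s$ vanishes on the full generators. Apart from this, $a_0$ and the values of $\lambda_s$ on generators are arbitrary. For $P\in\W$ of degree $m$,
\[
\tfrac{d}{ds}a_s(P)=d\lambda_s(P)+\lambda_s(dP).
\]
The right hand side vanishes if $P\in\W_\bas$, so such a $P$ defines a form on $Y$.

Conversely, let $P$ define a form on $Y$. Restricting 1-simplices to subintervals shows that $a_s(P)$ is constant. So $d\lambda(P)+\lambda(dP)=0$ for all admissible pairs $(a,\lambda)$. Replace $\lambda$ by $f\lambda$ with $f\in C^\infty(U)$. We get $df\wedge\lambda(P)=0$ for all $f$. For $\dim U>m$ this gives $\lambda(P)=0$, and then $\lambda(dP)=0$.

Now let $\lambda$ be nonzero on just one generator $v$, not a full curvature. Then $\lambda(v)\wedge a(\partial P/\partial v)=0$ for every form $\lambda(v)$ of degree $|v|-1$ and every $a$. Hence $\partial P/\partial v=0$. The same holds for $dP$. So $P$ and $dP$ lie in $C$.
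\end{proof}

\subsection{Differential characteristic maps by $\infty$-Lie integration}

Let $P\in\Inv^{n+1}$. Since $\W$ is acyclic, there is a Chern-Simons element $\cs$ with $d\cs=P$. Let $\mu\in\CE(\g)$ be its image.

\begin{definition}
The \emph{periods} of $P$ are the numbers $\int_{\partial\Delta^{n+1}}A(\mu)$, for all maps $A:\partial\Delta[n+1]\to X(*)$.
\end{definition}

They do not depend on $\cs$, since two choices differ by an exact element. Following \cite{FSS}, we assign to a $k$-simplex $A$ of $Y(U)$ the form
\begin{equation}\label{cocycle}
c_k(A)=(-1)^{k(k-1)/2}\int_{\Delta^k}A(\cs)\ \in\ \Omega^{n-k}(U),
\end{equation}
taken modulo $\Z$ for $k=n$. In fiber integrals the simplex directions are written first.

\begin{proposition}\label{descends}
Formula (\ref{cocycle}) defines a morphism $Y\to\B^nU(1)_\conn$ with curvature $P$. If the periods of $P$ are integers, it defines a morphism $\cw(P):\cosk_nY\to\B^nU(1)_\conn$.
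\end{proposition}
\begin{proof}
The form $A(P)$ has type $(n+1,0)$, so its integral over $\Delta^k$ vanishes for $k\geq1$. Stokes' formula
\[
\int_{\Delta^k}d\alpha=\int_{\partial\Delta^k}\alpha+(-1)^kd\int_{\Delta^k}\alpha
\]
then gives $c_{k-1}(\partial A)=dc_k(A)$. Also $c_k$ vanishes on degenerate simplices. So $c$ is a chain map from the normalized chains of $Y$ to the Deligne complex. On vertices, $dc_0(A)=A(P)$.

The coskeleton has the same simplices up to dimension $n$, and its $(n+1)$-simplices over $U$ are the maps $A:\partial\Delta[n+1]\to Y(U)$. So $c$ is a chain map on the coskeleton if each function $\int_{\partial\Delta^{n+1}}A(\cs)$ on $U$ takes integer values. Its values are periods of $P$.
\end{proof}

\begin{remark}
A \v{C}ech cocycle with coefficients in $\B G_\conn$ gives compatible forms $A_{i_0\cdots i_k}$ on $U_{i_0\cdots i_k}\times\Delta^k$ for $k\leq n$. Its image under $\cw(P)$ is the \v{C}ech-Deligne cocycle
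\[
\Bigl(A_i(\cs),\ \int_{\Delta^1}A_{ij}(\cs),\ -\int_{\Delta^2}A_{ijk}(\cs),\ \dots,\ \pm\int_{\Delta^n}A_{i_0\cdots i_n}(\mu)\bmod\Z\Bigr).
\]
\end{remark}

\begin{proof}[Proof of theorem \ref{main}, items 1 and 2]
The de Rham complex was computed in proposition \ref{forms}. By proposition \ref{contractible}, both $\Pi Y$ and $\Pi\B G_\conn$ are $n$-connected. So by (\ref{seq1}) the curvature map embeds both $\hat H^{n+1}(Y)$ and $\hat H^{n+1}(\B G_\conn)$ in $\Inv^{n+1}$. By proposition \ref{descends}, the image of the second group contains all polynomials with integral periods.

Conversely, let $\hat c\in\hat H^{n+1}(\B G_\conn)$ have curvature $P$. Its pullback to $Y$ has the same curvature as (\ref{cocycle}), so the two agree. Evaluate on $U=*$. We find that the class of $\int\mu$ in $H^n(X(*),U(1))$ is pulled back from $\cosk_nX(*)$. In that coskeleton, every map from $\partial\Delta[n+1]$ extends over $\Delta[n+1]$. Hence all periods of $P$ vanish modulo $\Z$. So $\cw$ is inverse to the curvature map, which proves item 1.

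In item 2, the first two assertions are propositions \ref{existence} and \ref{classifying}. Substituting propositions \ref{classifying} and \ref{forms} into (\ref{seq1}) gives the exact sequence. For even $m$ we have $H^{m-1}(BG,\R)=0$ by proposition \ref{comparison}, and (\ref{seq2}) gives the fiber product.
\end{proof}

\subsection{Examples}

\paragraph{Whitehead towers of compact groups.}
Let $\h=H_0(\g)$ be compact semisimple. Then $H$ is compact, and the classical Chern-Weil map $\inv(\h)\to H^\bullet(BH,\R)$ is an isomorphism. By naturality of the de Rham class and proposition \ref{comparison}, the composite
\[
\inv(\h)\subset\Inv\to H^\bullet(BG,\R)
\]
is surjective. By (\ref{seq2}), every integral class therefore has a differential refinement.

Take $\g=\h\langle n\rangle$ with $n\geq3$. We may take $\ell=n-2$, so $BG$ is the $n$-connected cover of $BH$. Its real cohomology is polynomial on the $P_i$ of degree greater than $n$, and the other $P_i$ map to zero. The Koszul complex $\W_\bas=\inv(\h)\otimes\Lambda(h_i)$, with $dh_i=P_i$ for $|P_i|\leq n$, has as its cohomology the same quotient of $\inv(\h)$. This proves item 3.

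\begin{remark}
Compactness cannot simply be dropped. For $\g=\mathfrak{sl}_4(\R)$ and $n=2$ we have $BG\simeq B\mathrm{Spin}(4)$. So $H^4(BG,\R)$ has dimension two, while $\Inv^4$ has dimension one.
\end{remark}

\paragraph{The Chern-Simons circle $(4k-1)$-bundle with connection.}
Let $\g=\mathfrak{so}(N)\langle4k-1\rangle$ with $N\geq4k+1$, and let $n=4k-1$. By item 3 and the Hurewicz theorem,
\[
H^{4k}(BG,\Z)=\mathrm{Hom}(\pi_{4k}B\mathrm{Spin}(N),\Z)\simeq\Z .
\]
By Bott's divisibility theorem (see \cite{Ke}), $p_k$ takes the value $\pm a_k(2k-1)!$ on a generator of this homotopy group. So the invariant polynomial $P=p_k/(a_k(2k-1)!)$ represents the real image of a generator of $H^{4k}(BG,\Z)$.

By (\ref{seq2}), $P$ is the curvature of a refinement of that generator. By item 1, $P$ then has integral periods, and this refinement is $\cw(P)$, the only class with curvature $P$. This proves item 4 and completes the proof of theorem \ref{main}.

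\begin{example}
The first members of the sequence are
\[
\tfrac12\hat{\mathbf p}_1,\qquad\tfrac16\hat{\mathbf p}_2,\qquad\tfrac1{240}\hat{\mathbf p}_3,\qquad\tfrac1{5040}\hat{\mathbf p}_4 .
\]
For $k=2$ the group is $\mathrm{String}(N)$, and $\Inv^8$ is spanned by $p_2$ and $p_1^2$. Hence
\[
\hat H^8(\B\mathrm{String}(N)_\conn)\simeq\Z\oplus\R\qquad(N\geq9).
\]
The first summand is generated by $\frac16\hat{\mathbf p}_2$. The second consists of the trivial circle 7-bundles whose connection form is a multiple of $h\wedge p_1$, with $h$ the curvature 3-form. So $\frac16\hat{\mathbf p}_2$ is determined by its curvature, but not by its integral class.
\end{example}

\section{Horizontal curvature: obstructions}

We now prove theorem \ref{sharp}.

\subsection{The fibration property}

\begin{proof}[Proof of theorem \ref{sharp}, item 1]
Adjusted data give fibrations by proposition \ref{kan}. Conversely, suppose that the datum is horizontal and $Y\to X$ is an objectwise fibration, but that some $dr^a$ contains a monomial of weight less than $|r^a|$. Let $p$ be the least such weight, and let $Q(t,r)\neq0$ be the part of $dr^a$ of weight $p$.

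Take any vertex $A^0$ of $Y(U)$ and any $k$-simplex $A'$ of $X(U)$. The fibration property gives a lift $A$ of $A'$ whose initial vertex is $A^0$. The form $A(dr^a)=dA(r^a)$ lies in $F^{|r^a|}$. So its component of degree $p$ along $U$ vanishes. At a point $(u,0)$ this component is $Q(A'(t),A^0(r))$.

The values $A^0(r)$ at $u$ are arbitrary elements of $\wedge^\bullet T_u^*U$ of the appropriate degrees. The values $A'(t)$ at $0$ are likewise arbitrary in $\wedge^\bullet(\R^k)^*$. To see this, apply lemma \ref{radial} to $\CE(\g)$ with $\beta=\iota_E\gamma$, where $\gamma$ is a tuple of constant forms. Then $\iota_E(A'(t)-\gamma)=0$, and the first order term of this equation at $0$ gives $A'(t)=\gamma$ there.

Homomorphisms to exterior algebras separate the elements of each factor of $\Lambda(t)\otimes\Lambda(r)$. Since $U$ and $k$ are arbitrary, $Q=0$, a contradiction.
\end{proof}

\subsection{Semisimple degree zero part}

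We need a version of Sullivan's model for the path space (compare \cite[\S\S14, 15]{FHT}) which does not assume minimality.

\begin{lemma}\label{closure}
Let $S=(\Lambda V,d)$, with $V$ finite-dimensional and in degrees at least $3$, and let $d_0$ be the linear part of $d$. There is a dg-algebra $\bar S=S\otimes\Lambda\bar V$ containing $S$, with $|\bar v|=|v|-1$, such that
\[
d\bar v\equiv v-\overline{d_0v}\pmod{S^+\bar S^+},
\]
and such that $d\bar v=v$ whenever $dv=0$.
\end{lemma}
\begin{proof}
Let $T=S\otimes\Lambda(\bar V\oplus d\bar V)$. Let $s$ be the derivation with $sv=\bar v$ and $s\bar v=sd\bar v=0$, and put $\theta=sd+ds$. Then $\theta$ kills $\bar v$ and $d\bar v$, and
\[
\theta v=\rho_v+s(dv-d_0v),\qquad\text{where }\rho_v=d\bar v+\overline{d_0v}.
\]
The last term of $\theta v$ involves only elements of $V$ of degree less than $|v|$. So $\theta$ is locally nilpotent, and $e^\theta$ is a dg-algebra automorphism.

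Let $J$ be the ideal generated by $V$ and the $\rho_v$. Then $\theta$ preserves $J$ and $JT^+$, and $e^\theta v\equiv v+\rho_v$ modulo $JT^+$. Composing $e^\theta$ with the quotient by $V$ gives a dg-algebra map
\[
\phi:S\to\bar S:=\Lambda(\bar V\oplus d\bar V),\qquad\phi(v)\equiv\rho_v\pmod{(\rho)\bar S^+}.
\]
Therefore the $\phi(v)$ and the $\bar v$ generate $\bar S$ freely. By induction on degree, the $\phi(v)$ generate the same ideal $(\rho)$ as the $\rho_v$. Identifying $S$ with its image gives the congruence. If $dv=0$, then $\phi(v)=d\bar v$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}, item 2]
Central extensions by transgressive cocycles have adjusted horizontal data by example \ref{examples}. An isomorphism of Chevalley-Eilenberg algebras extends to the Weil algebras and carries such data along.

For the converse, write $t^a,r^a$ for the generators belonging to $\h$, and $b^j,h^j$ for the other generators and their curvatures. By minimality, the $t^a$ and $r^a$ generate $\W(\h)$. Since the datum is horizontal and adjusted, on $C=\Lambda(r,h)$ we have
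\[
d=D+\sum_a t^aL_a
\]
for derivations $D$ and $L_a$ of $C$. The equation $d^2=0$ says that the $L_a$ form a representation of $\h$, that they commute with $D$, and that
\[
D^2=-\sum_a r^aL_a .
\]

By complete reducibility we may change the $h^j$ by decomposable elements of $C$ so that their span is invariant. By minimality, $D$ sends generators to decomposables. So $D^2h^j$ has word length at least $3$, while $\sum_a r^aL_ah^j$ has word length $2$. Hence $L_ah^j=0$ for all $a$ and $j$.

It follows that $S=C^{\h}=\inv(\h)\otimes\Lambda(h)$ is a dg-subalgebra of $\W$, with $S^+\subset I$. It is free on the $h^j$ and on generators $P_i$ of $\inv(\h)$. As $Dh^j$ is decomposable in $C$, the linear part of the differential of $S$ has the form $d_0h^j=\sum_ic^j_iP_i$.

Form $\bar S$ as in lemma \ref{closure}. We extend the inclusion $S\subset\W$ to a dg-algebra map $\psi:\bar S\to\W$. Send $\bar P_i$ to a Chern-Simons element $\cs_i\in\W(\h)$ for $P_i$. Then define $\beta^j=\psi(\bar h^j)$ by induction on degree, using that $\W$ is acyclic. We obtain
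\[
d\beta^j\equiv h^j-\sum_ic^j_i\,\cs_i\pmod{S^+\W^+}.
\]

Modulo decomposables of $\W$ this reads $d\beta^j\equiv\sigma b^j$. By minimality, $\beta^j$ therefore equals $b^j$ modulo $I$ and decomposables. So the $t^a$ and the images of the $\beta^j$ generate $\CE(\g)$ freely. Modulo $I$ the same congruence reads
\[
d_{\CE}\beta^j=-\sum_ic^j_i\mu_i ,
\]
with $\mu_i$ the image of $\cs_i$. The right hand side is a transgressive cocycle on $\h$, possibly zero, as required.
\end{proof}

\section*{Appendix: Differential forms on cylinders and cones}
\addcontentsline{toc}{section}{Appendix: Differential forms on cylinders and cones}

Here we prove the two analytic lemmas used above. For unfiltered maps, parameterizations of this kind and the resulting Kan property go back to \cite{He,SS}. We need them together with the filtration.

Let $\mathcal W=(\Lambda V,d)$, with $V$ positively graded and of finite type. Fix $1\leq p\leq\infty$. All forms are taken modulo $F^p$, where the filtration is by degree along $M$. In statements about filtered maps, the generators carry non-negative weights and $d$ preserves the resulting filtration.

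\begin{lemmaapp}\label{cylinder}
Let $\Sigma$ be a product of simplices. Write a dg-algebra map $\mathcal W\to\Omega^\bullet(M\times\Sigma\times[0,1])$ as $a_s+ds\wedge\lambda_s$. It is uniquely determined by the dg-algebra map $a_0$ and the smooth family of linear maps $\lambda_s|_V$ of degree $-1$, and these may be chosen arbitrarily. If they are filtered, so is the resulting map.
\end{lemmaapp}
\begin{proof}
An algebra map is a pair consisting of algebra maps $a_s$ and $a_s$-derivations $\lambda_s$. It commutes with $d$ exactly when, on generators $v$,
\[
da_s(v)=a_s(dv)\qquad\text{and}\qquad\dot a_s(v)=d\lambda_s(v)+\lambda_s(dv).
\]
We have $\lambda_s(dv)=\sum_{v'}\lambda_s(v')\,a_s(\partial(dv)/\partial v')$, and each $\partial(dv)/\partial v'$ has degree at most $|v|$. So the second equation is an ordinary differential equation at each point of $M\times\Sigma$. It is affine linear in the generators of a given degree, once those of lower degree are known. Hence it has a unique solution on $[0,1]$, which is smooth in all variables.

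If the data are filtered, the equation is tangent to the subbundle of filtered maps. So the solution is filtered.

It remains to check the first equation. Put $e_s=da_s-a_sd$. By the Leibniz rule, the derivation $\dot a_s$ differs from $d\lambda_s+\lambda_sd$ on any element by terms which are pointwise linear in the values of $e_s$ on generators. Apply this to $dv$. We find that $\dot e_s(v)=d\dot a_s(v)-\dot a_s(dv)$ is linear in the $e_s(v')$ with $|v'|\leq|v|$. As $e_0=0$, we get $e_s=0$.
\end{proof}

Let $E=\sum x_i\partial_i$ on $\Delta^k=\{x_i\geq0,\ \sum x_i\leq1\}$. Call a form $\beta$ on $M\times\Delta^k$ \emph{radial} if $\iota_E\beta=0$ and the pullback of $\beta$ to $M\times\{0\}$ vanishes.

\begin{lemmaapp}\label{radial}
The assignment $A\mapsto(A|_{M\times\{0\}},\ \iota_EA|_V)$ is a bijection from dg-algebra maps $\mathcal W\to\Omega^\bullet(M\times\Delta^k)$ to pairs consisting of
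\begin{itemize}
\item a dg-algebra map $A^0:\mathcal W\to\Omega^\bullet(M)$;
\item a linear map $\beta$ of degree $-1$ from $V$ to radial forms.
\end{itemize}
It commutes with restriction to faces containing $0$. The map $A$ is filtered if and only if $A^0$ and $\beta$ are.
\end{lemmaapp}
\begin{proof}
For $y\in M$ and $x\in\Delta^k$ put $m(y,x,s)=m_s(y,x)=(y,sx)$. For any form $\alpha$,
\[
m^*\alpha=m_s^*\alpha+ds\wedge s^{-1}m_s^*\iota_E\alpha .
\]
So lemma \ref{cylinder} shows that $m^*A$, and hence $A$, is determined by the pair.

Given a pair, $\lambda_s=s^{-1}m_s^*\beta$ is smooth in $s$, because $m_0^*\beta=0$. Let $\tilde A$ be the map given by lemma \ref{cylinder} for $\lambda_s$ and the pullback of $A^0$. Let $A$ be its value at $s=1$.

Pull $\tilde A$ back along the two maps
\[
(y,x,c,s)\mapsto(y,cx,s),\qquad(y,x,c,s)\mapsto(y,x,cs),\qquad c\in[0,1].
\]
The results agree at $s=0$. On generators both have $ds$-component $s^{-1}m_{cs}^*\beta$; for the first map this uses $\iota_E\beta=0$. So the two pullbacks are equal by lemma \ref{cylinder}. At $s=1$ this says $m^*A=\tilde A$. Therefore $A$ restricts to $A^0$ and has $\iota_EA|_V=\beta$.

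Compatibility with faces holds because $E$ is tangent to the faces containing $0$. The statement on filtrations follows from lemma \ref{cylinder}, since restriction, $\iota_E$ and $m^*$ are filtered.
\end{proof}

\end{document}
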